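# A short proof that planar graphs have two-coloring number at most 8

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák, Kabela and Kaiser proved that every planar graph has two-coloring number at most 8, which is optimal. We give a short, self-contained proof. It uses two configurations and a single discharging rule, and it needs no analysis of separating cycles.

## 1. Introduction

Let $G$ be a finite graph and let $\prec$ be a linear ordering of its vertices. For a vertex $v$, let $L_\prec(v)$ be the set of vertices $u\prec v$ such that either $uv\in E(G)$, or $u$ and $v$ have a common neighbor $w\succ v$. The *two-coloring number* of $G$ is
$$\operatorname{col}_2(G)=1+\min_{\prec}\ \max_{v}\ |L_\prec(v)|.$$
Parallel edges do not affect this number, so we take $G$ to be simple.

For planar graphs, Chen and Schelp [1] proved the upper bound 761. Kierstead and Trotter [4] improved it to 10 and found a planar graph with two-coloring number 8. Kierstead, Mohar, Špacapan, Yang and Zhu [3] obtained the bound 9. The optimal bound is due to Dvořák, Kabela and Kaiser [2].

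**Theorem 1.** *Every planar graph has two-coloring number at most 8.*

To our knowledge, the proof in [2] is the only previous one. It takes a counterexample to a stronger statement, minimal with respect to six parameters, and analyzes its separating cycles of length 2 and 3. It then excludes four kinds of configurations. Finally it applies three discharging rules, one of which moves charge along paths of unbounded length. Checking these rules takes seven lemmas.

**What is new.** Our contribution is a simpler proof. We keep three ideas from [2]:

- building the ordering backwards, in stages after which each removed vertex has at most four remaining neighbors;
- the initial charges;
- the two simplest of the four configurations, with their removal orders (Lemmas 5 and 9 of the arXiv version).

Everything we need about these is proved below. Two new steps replace the rest of the argument.

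1. We send charge to whole components of low-degree vertices, rather than to single vertices. A component that needs charge has one vertex of degree 5, and all its other vertices have degree 6. The edge bound $m\le 3n-6$ for simple planar graphs then forces it to have a large boundary. This removes the other two configurations, the long-range rule, and all case analysis for the vertices that give charge.
2. The auxiliary plane multigraph is built afresh at each stage, and may have parallel edges and separating triangles. This removes the analysis of separating cycles and the need to prescribe vertices on the outer face.

The proof occupies Sections 2 and 3. Section 4, which is not needed for Theorem 1, shows that the same argument gives the stronger statement of [2].

**Conventions.** Multigraphs have no loops, and plane multigraphs are drawn on the sphere. The *length* of a face of a connected plane multigraph is the length of its boundary walk. A *triangle* is a face of length 3. Since there are no loops, a triangle has three distinct, pairwise adjacent vertices. A path is *induced* if its nonconsecutive vertices are nonadjacent.

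## 2. Two unavoidable configurations

A *mesh* is a connected plane multigraph in which every face has length 3 or 4, and no edge with triangles on both sides is parallel to another edge.

A vertex $v$ of degree $d(v)$ in a mesh has $d(v)$ *corners*, the angles between consecutive edges at $v$. Let $q(v)$ be the number of these corners that lie in faces of length 4. Thus $v$ lies on exactly $d(v)-q(v)$ triangles. The *type* of $v$ is the pair $(d(v),q(v))$.

**Lemma 2.** *Every mesh $H$ contains one of the following:*

- **(A)** *a vertex $v$ with $d(v)\le 4$ and $q(v)\le 3$;*
- **(B)** *an induced path $v_1\dots v_k$, $k\ge2$, in which $v_1$ has type $(5,\le 2)$, all inner vertices have type $(6,0)$, and $v_k$ has type $(5,\le 1)$.*

*Proof.* Suppose that $H$ contains neither. Give each vertex $v$ the charge $10d(v)+5q(v)-60$. If $H$ has $f$ faces of length 4, then Euler's formula gives $|E(H)|=3|V(H)|-6-f$. So the total charge is
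$$20|E(H)|+20f-60|V(H)|=-120.$$

Call $v$ *heavy* if $3d(v)+2q(v)\ge 20$, and *light* otherwise. Since (A) does not occur, each light vertex has type $(5,0)$, $(5,1)$, $(5,2)$ or $(6,0)$, with charge $-10$, $-5$, $0$ or $0$, respectively.

A *cluster* is the vertex set of a component of the subgraph induced by the light vertices. Its charge is the sum of the charges of its vertices. Each triangle meets at most one cluster. We apply one rule.

> For each triangle that meets a cluster, every heavy vertex of the triangle gives 1 to that cluster.

A heavy vertex of type $(d,q)$ gives away at most $d-q$, so it keeps at least
$$9d+6q-60\ \ge\ 0.$$
To reach a contradiction, it suffices to show that every cluster also ends with nonnegative charge.

Let $Z$ be a cluster with negative initial charge. It contains a vertex $v$ of type $(5,q)$ with $q\le 1$. It contains no other vertex of degree 5, since a shortest path in $H[Z]$ from a nearest such vertex to $v$ would be as in (B). Hence all vertices of $Z\setminus\{v\}$ have type $(6,0)$, and $Z$ needs to receive $10-5q$.

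Every edge of $H[Z]$ has an end of type $(6,0)$, so it has triangles on both sides. In particular, $H[Z]$ is a simple graph. Let it have $n$ vertices and $m$ edges, and let $t_j$ be the number of triangles of $H$ with exactly $j$ vertices in $Z$. If a triangle meets $Z$, its vertices outside $Z$ are heavy. So $Z$ receives $2t_1+t_2$.

Counting the incidences of triangles with the vertices of $H[Z]$, and then with its edges, gives
$$t_1+2t_2+3t_3=6n-1-q,\qquad t_2+3t_3=2m .$$
Therefore
$$t_1+t_2=6n-2m-1-q .$$

- If $n\ge3$, then $m\le 3n-6$, so $t_1+t_2\ge 11-q$.
- If $n\le 2$, then $m=n-1$ and $t_2=2m$, so $t_1=2n+3-q\ge 5-q$.

In both cases $2t_1+t_2\ge 10-5q$, as required. ∎

## 3. Constructing the ordering

Fix a planar graph $G$. Call a set $R\subseteq V(G)$ *tame* if every vertex outside $R$ has at most four neighbors in $R$. We think of $R$ as the set of vertices not yet removed.

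**Lemma 3.** *If $R$ is tame and $|R|\ge3$, then there is a mesh $H$ with vertex set $R$ such that*

- **(i)** *vertices of $R$ that are adjacent in $G$ are adjacent in $H$;*
- **(ii)** *any two vertices of $R$ with a common $G$-neighbor outside $R$ lie on a common face of $H$.*

*Proof.* We first construct a connected plane multigraph on $R$ that satisfies (i) and (ii) and has all faces of length at most 4.

Draw $G$ on the sphere. Delete the edges with both ends outside $R$, and the vertices outside $R$ with at most one neighbor in $R$. Each remaining vertex $w\notin R$ has neighbors $x_1,\dots,x_j$ in cyclic order, where $2\le j\le4$. Draw new edges $x_ix_{i+1}$ closely along the paths $x_iwx_{i+1}$ (indices modulo $j$), and delete $w$. This leaves a face bounded by the cycle $x_1\dots x_j$. Once this is done for every $w$, both (i) and (ii) hold.

We now add edges, none of them inside the faces just created. While the multigraph is disconnected, add an edge between two components across a face incident with both. Then, while some face has a boundary walk $y_1y_2\dots y_\ell$ with $\ell\ge5$, split it into two shorter faces by an edge $y_1y_3$ or $y_1y_4$. At least one of these is not a loop, because $y_3\ne y_4$. This completes the construction.

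Among all connected plane multigraphs on $R$ that satisfy (i) and (ii) and have all faces of length at most 4, choose $H$ with the fewest edges. Suppose that an edge $e$ of $H$ is parallel to another edge. Then $e$ lies on a cycle, so it separates two distinct faces, say of lengths $\ell$ and $\ell'$. Deleting $e$ merges them into one face of length $\ell+\ell'-2$, and preserves connectivity, (i) and (ii). By minimality, $\ell+\ell'\ge7$.

So such an edge $e$ does not lie between two triangles, and does not lie on a face of length 2. As $H$ is connected and $|R|\ge3$, any face of length 2 would be bounded by two parallel edges. Hence there is no such face, and $H$ is a mesh. ∎

*Proof of Theorem 1.* For $v\in R\subseteq V(G)$, let $L(v,R)$ be the set of vertices $u\in R\setminus\{v\}$ that, in $G$, are adjacent to $v$ or have a common neighbor with $v$ outside $R$. Call the removal of $v$ from $R$ *legal* if $|L(v,R)|\le7$. We prove the following claim.

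> Every tame set can be emptied by a sequence of legal removals.

This suffices. Apply the claim to the tame set $V(G)$, and let $\prec$ be the reverse of the order of removal. Then $L_\prec(v)=L(v,\{u:u\preceq v\})$ has size at most 7 for every $v$.

We prove the claim by induction on the size of the tame set $R$. If $|R|\le 8$, all removals are legal. Otherwise, it is enough to reach a smaller tame set by legal removals.

Take a mesh $H$ as in Lemma 3. Degrees and types below refer to $H$. Let $S(v)$ be the set of vertices other than $v$ that share a face of $H$ with $v$. Each of them is adjacent to $v$ in $H$, or is opposite to a corner of $v$ in a face of length 4. Together with (i) and (ii), this gives
$$L(v,R)\subseteq S(v)\qquad\text{and}\qquad |S(v)|\le d(v)+q(v). \tag{1}$$
Now apply Lemma 2 to $H$.

**Case (A).** Removing $v$ is legal by (1). The set $R\setminus\{v\}$ is tame by (i), since $d(v)\le4$.

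**Case (B).** Remove $v_1,\dots,v_k$ in this order. The ends of the path have degree 5 and its inner vertices have degree 6, so each $v_i$ has at most four $H$-neighbors off the path. By (i), the final set is tame. The removal of $v_1$ is legal by (1).

Let $i\ge2$, and put $L_i=L(v_i,\,R\setminus\{v_1,\dots,v_{i-1}\})$. By (1), the set $S(v_i)$ has at most six elements. One of them is $v_{i-1}$, which has already been removed. So $|L_i\cap S(v_i)|\le5$, and it remains to show that $|L_i\setminus S(v_i)|\le2$.

Let $u\in L_i\setminus S(v_i)$. Then $u\notin L(v_i,R)$, so $u$ and $v_i$ have a common $G$-neighbor among $v_1,\dots,v_{i-1}$. By (i) it is also a common neighbor in $H$. Since the path is induced, it is $v_{i-1}$.

In the cyclic order of the edges of $H$ at $v_{i-1}$, consider the path edge $v_{i-1}v_i$ and the two edges next to it. These three edges lead to vertices of $S(v_i)\cup\{v_i\}$. Hence $u$ is the end of one of the other $d(v_{i-1})-3$ edges at $v_{i-1}$.

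- If $i=2$, there are just two other edges.
- If $i\ge3$, there are three, and one of them leads to the removed vertex $v_{i-2}$. Indeed, all faces at $v_{i-1}$ are triangles, so the three excluded edges lead to $v_i$ or to neighbors of $v_i$, and $v_{i-2}$ is neither.

In both cases there are at most two possibilities for $u$. Thus $|L_i|\le 5+2=7$, and all the removals are legal. ∎

## 4. The relative version

Dvořák, Kabela and Kaiser deduce Theorem 1 from the following stronger statement [2, Theorem 2], given here in our notation. Their set $C$ is $V(G)\setminus R$.

**Theorem 4.** *Let $G$ be a plane graph, let $R\subseteq V(G)$ be tame, and let $K\subseteq R$ consist of at most three vertices on a common face of $G$. Then $R$ can be emptied by legal removals so that the vertices of $K$ are removed last.*

*Proof.* Add edges inside the common face to make $K$ a clique. This keeps $R$ tame and can only enlarge the sets $L(v,\cdot)$. Follow the proof of Theorem 1. If $|R|\le8$, any order of removal is legal. Otherwise, we only need to find (A) or (B) in $H$ disjoint from $K$.

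Suppose that this is impossible, and repeat the proof of Lemma 2 with the vertices of $K$ declared heavy. As before, all clusters and all heavy vertices outside $K$ end with nonnegative charge. Each $v\in K$ ends with at least $9d(v)-60>-60$.

If $|K|\le2$, the total charge therefore exceeds $-120$. If $|K|=3$, the degrees of the vertices of $K$ sum to at least 7, because $K$ is a clique, $H$ is connected, and $K\neq V(H)$. The total charge is then at least $63-180>-120$. In both cases we have a contradiction. ∎

## References

[1] G. Chen and R. H. Schelp, Graphs with linearly bounded Ramsey numbers, *J. Combin. Theory Ser. B* 57 (1993), 138–149.

[2] Z. Dvořák, A. Kabela and T. Kaiser, Planar graphs have two-coloring number at most 8, *J. Combin. Theory Ser. B* 130 (2018), 144–157; arXiv:1506.01412.

[3] H. A. Kierstead, B. Mohar, S. Špacapan, D. Yang and X. Zhu, The two-coloring number and degenerate colorings of planar graphs, *SIAM J. Discrete Math.* 23 (2009), 1548–1560.

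[4] H. A. Kierstead and W. T. Trotter, Planar graph coloring with an uncooperative partner, *J. Graph Theory* 18 (1994), 569–584.
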